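\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}

\title{Few integers are a quotient of two palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every base, at most $X/\log^{1/20} X$ of the integers up to a large number $X$ are quotients of two palindromes, and the same holds for antipalindromes. Both sets of quotients therefore have density zero, which settles a problem of Bai, Meleshko, Riasat and Shallit.
\end{abstract}

\maketitle

Let $g\ge 2$ be an integer and let $A$ be a positive integer with base $g$ digits $a_0,\ldots,a_n$, where $a_n\neq 0$ is the leading digit. We call $A$ a {\em palindrome} if $a_i=a_{n-i}$ for every $i$, and an {\em antipalindrome} if $a_i+a_{n-i}=g-1$ for every $i$. Throughout, $P$ is either the set of all palindromes or the set of all antipalindromes, and
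$$
P/P=\{A/B:~A,B\in P\}.
$$
Bai, Meleshko, Riasat and Shallit \cite{BMRS} investigated these sets, mainly for $g=2$. They showed that membership of an integer in $P/P$ is decidable, although the numbers $A$ and $B$ may have to be much larger than their quotient: for binary palindromes, the smallest representation of $149$ is $5887437/39513$. Their Problem 4 asks for the lower and upper densities of the integers in $P/P$. They proved that a positive proportion of integers is missed. For instance, the odd integers which are not quotients of two binary palindromes have lower density at least $1/40$. We show that almost all integers are missed:

\begin{theorem}\label{main}
For every $g\ge 2$ and all sufficiently large $X$,
$$
\#\{1\le N\le X:~N\in P/P\}\le \frac{X}{\log^{1/20}X}.
$$
\end{theorem}

The same argument applies to fractions and to primes.

\begin{theorem}\label{more}
Let $g\ge 2$ and let $X$ be sufficiently large in terms of $g$. For every positive integer $q\le X$ coprime to $g$, at most $X/\log^{1/20}X$ positive integers $p\le X$ satisfy $p/q\in P/P$. Moreover, $P/P$ contains at most $X/\log^{21/20}X$ primes up to $X$.
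\end{theorem}

We have not optimized the exponent. The order of magnitude of the count in Theorem \ref{main} remains open, and it may well be a smaller power of $X$.

The proof treats division as a radial projection of a self-similar set, with one real and one $g$-adic coordinate. We reduce it to an average of linear projections, as was done for planar self-similar sets by Simon and Solomyak \cite{SS} and by Bond, {\L}aba and Zahl \cite{BLZ}; see also \cite{LMT}. To bound this average we adapt the combinatorial and Fourier-analytic arguments of Nazarov, Peres and Volberg \cite{NPV} for the four-corner Cantor set. The combinatorial part includes a replacement of blocks of digits, of the kind Zakharov \cite{Z} used for sums of two palindromes. The theorems of these papers do not apply in our setting, so we prove everything we need except the Brun--Titchmarsh inequality, which is used only for the statement about primes.

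\medskip

All implied constants depend only on $g$. We write $[n]=\{0,\ldots,n-1\}$ and denote the number of digits of $A$ by $\ell(A)$. Put
$$
m=\left\lfloor \tfrac18\log_g X\right\rfloor,\qquad M=g^m\le X^{1/8},\qquad I=[1/g,g].
$$
For $A,B\in P$ the normalized quotient $\nu(A,B)=g^{\ell(B)-\ell(A)}A/B$ lies in the interior of $I$. Let $F$ be the set of pairs $(u,c)\in\Z\times[M^2]$ for which there are $A,B\in P$ with
\begin{equation}\label{defF}
A,B\ge M^2,\qquad u=\lfloor M^2\nu(A,B)\rfloor,\qquad A\equiv cB \pmod{M^2}.
\end{equation}
Trivially $|F|\lesssim M^4$. We will prove that
\begin{equation}\label{goal}
|F|\lesssim M^4m^{-0.051}.
\end{equation}

Let us first check that this implies Theorem \ref{more}, and hence Theorem \ref{main}, which is the case $q=1$. Fix $q$ and suppose that $p/q=A/B$ with $p\le X$ and $A,B\in P$. If one of $A,B$ is less than $M^2$, then the other is less than $XM^2$. Since $P$ has $O(n^{1/2})$ elements up to $n$, there are $\lesssim X^{1/2}M^2\le X^{3/4}$ such pairs. So, discarding $O(X^{3/4})$ values of $p$, we may assume that $A,B\ge M^2$ and $p\ge X^{3/4}$.

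Let $Y=qg^{\ell(A)-\ell(B)}$. Then $p=\nu(A,B)Y$, and so $X^{3/4}/g\le Y\le gX$. Condition (\ref{defF}) holds with $u=\lfloor M^2p/Y\rfloor$ and $c\equiv pq^{-1}\pmod{M^2}$. Thus $Y$ and $(u,c)\in F$ confine $p$ to an interval of length $Y/M^2$ and to one residue class modulo $M^2$. As $Y/M^4\ge X^{1/4}/g$, this leaves $O(Y/M^4)$ values of $p$. The possible values of $Y$ form a geometric progression, so the total is $\lesssim X|F|/M^4$, as required.

For primes, recall the Brun--Titchmarsh inequality \cite{MV}: an interval of length $H>n$ contains at most $2H/(\varphi(n)\log (H/n))$ primes from a reduced residue class modulo $n$. Any other residue class contains at most one prime. With $n=M^2$ and $H=Y/M^2$ we have $\varphi(n)\gtrsim n$ and $\log(H/n)\gtrsim\log X$, so we gain a further factor of $\log X$.

\medskip

We turn to (\ref{goal}). For $a\in[g^t]$, let $r_t(a)\in [g^t]$ be the number obtained by writing $a$ with exactly $t$ digits, allowing leading zeros, and reversing them. Abbreviate $r=r_m$, and put $\rho(a)=r(a)$ in the case of palindromes and $\rho(a)=r(a)+1$ in the case of antipalindromes.

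Suppose that (\ref{defF}) holds. Let $a\in[M]$ be formed by the first $m$ digits of $A$ and let $a'\in[M]$ be formed by the next $m$ digits. Define $b,b'$ from $B$ in the same way. Then
$$
g^{m-\ell(A)}A=a+\frac{a'}{M}+O\Big(\frac1M\Big),\qquad \pm A\equiv\rho(a)+Mr(a')\pmod{M^2},
$$
with the plus sign for palindromes and the minus sign for antipalindromes, and likewise for $B$. Split $u$ and $c$ by writing
$$
\frac{u}{M^2}=\nu_0+\frac{u_1}{M^2},\qquad c=h+Mc_1,\qquad\text{where } M\nu_0\in\Z\text{ and } u_1,h,c_1\in[M].
$$
Note that $1/g\le\nu_0<g$. Expanding the identity $g^{m-\ell(A)}A=\nu(A,B)\,g^{m-\ell(B)}B$ gives
\begin{equation}\label{real}
\frac bM\,u_1=M(a-\nu_0b)+(a'-\nu_0b')+O(1).
\end{equation}
From this and from the congruence in (\ref{defF}) we see that, for some $C=C(g)$,
\begin{equation}\label{coarse}
b\ge M/g,\qquad |a-\nu_0b|\le C,\qquad \rho(a)\equiv h\rho(b)\pmod M,
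\end{equation}
and that
\begin{equation}\label{adic}
\rho(b)\,c_1\equiv\frac{\rho(a)-h\rho(b)}{M}+\big(r(a')-hr(b')\big)\pmod M.
\end{equation}
The blocks $a',b'$ enter (\ref{real}) and (\ref{adic}) only through $a'-\nu_0b'$, up to a bounded error, and through $r(a')-hr(b')$ modulo $M$. There are $M^2$ pairs $(a',b')$ and about $M^2$ possible values of these two quantities, so counting alone saves nothing. We will show that, for most $\nu_0$ and $h$, only a small proportion of the possible values is attained.

\medskip

Fix $\nu\in I$ and $h\in\Z$. A {\em word} of length $|w|=t$ is a pair $w=(a,b)\in[g^t]^2$, regarded as a string of $t$ pairs of digits starting from the most significant one. A word counts as a prefix of itself. Define
$$
x(w)=a-\nu b,\qquad y(w)=r_t(a)-hr_t(b).
$$
Under concatenation these functions satisfy
\begin{equation}\label{concat}
x(vw)=g^{|w|}x(v)+x(w),\qquad y(vw)=y(v)+g^{|v|}y(w).
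\end{equation}
The {\em cell} of $w$ is the pair $(\lfloor x(w)\rfloor,~y(w)\bmod g^t)\in\Z\times\Z/g^t\Z$. Let $g^{2t}s_t(\nu,h)$ be the number of distinct cells of words of length $t$, so that $s_t(\nu,h)\le1$. Let $g^{2t}Q_t(\nu,h)$ be the number of ordered pairs of words of length $t$ with the same cell. By the Cauchy--Schwarz inequality, for every $\Delta\in\Z\times\Z/g^t\Z$ we have
\begin{equation}\label{shift}
\#\{(w,w'):~|w|=|w'|=t,\text{ the cells of $w,w'$ differ by }\Delta\}\le g^{2t}Q_t.
\end{equation}

The first proposition says that many collisions between short words force long words to occupy few cells. Informally, a typical long word contains a block which can be replaced by many other blocks, with almost no effect on $x$ and $y$ at the scale of that block.

\begin{prop}\label{comb}
Let $K\ge2$ and let $1\le k\le m$ be an integer. If $Q_t(\nu,h)\ge2K$ for some $t\le k$, then
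$$
s_m(\nu,h)\lesssim\frac1K+\exp\left(-\frac{\lfloor m/k\rfloor}{8g^2K}\right).
$$
\end{prop}

\begin{proof}
Let $\Lambda=1+\nu$. Call two words $w,w'$ of the same length $t$ {\em close} if $|x(w)-x(w')|\le\Lambda$ and $y(w)\equiv y(w')\pmod{g^t}$. Words with the same cell are close. Any two words of length $t$ satisfy $|x(w)-x(w')|\le\Lambda(g^t-1)$, so (\ref{concat}) gives the following:
\begin{enumerate}
\item[(i)] if $vw$ and $v'w'$ are close and $|v|=|v'|$, then $v$ and $v'$ are close;
\item[(ii)] if $w$ and $w'$ are close, then so are $vw$ and $vw'$.
\end{enumerate}
Call a word {\em heavy} if it is close to more than $K$ words, and {\em minimal} if it is heavy but has no heavy proper prefix. The empty word is not heavy, so by (i) a minimal word is close to at most $g^2K$ words. The proportion of words of length $k$ which have a heavy prefix is
$$
\delta=\sum_{v\text{ minimal},~|v|\le k}g^{-2|v|}.
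$$

We first bound $\delta$ from below. Let $Q=\max_{0\le t\le k}Q_t$ and consider the pairs of words of length $t\le k$ with the same cell. In at most $Kg^{2t}$ of them the first word has no heavy prefix. By (i), all the others have the form $(vw,v'w')$, where $v$ is minimal and $v'$ is close to $v$. Once $v$ and $v'$ are fixed, (\ref{concat}) leaves at most four possibilities for the difference of the cells of $w$ and $w'$. By (\ref{shift}), there are then at most $4g^{2(t-|v|)}Q$ choices of $(w,w')$. Summing over $v,v'$ and maximizing over $t$, we get
$$
Q\le K+4g^2K\delta Q.
$$
Since $Q\ge2K$, it follows that $\delta\ge1/(8g^2K)$.

A word of length $m$ begins with $\lfloor m/k\rfloor$ consecutive blocks of length $k$. By (ii), if one of these blocks has a heavy prefix, then so does the whole word. Hence the proportion of words of length $m$ without a heavy prefix is at most $(1-\delta)^{\lfloor m/k\rfloor}$. This accounts for the second term in the proposition.

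It remains to show that the words of length $m$ with a heavy prefix occupy $O(g^{2m}/K)$ cells. For a word $v$ of length $j\le m$, let $R_\lambda(v)$ be the set of $(i,z)\in\Z\times\Z/g^m\Z$ such that
$$
|i-g^{m-j}x(v)|\le\lambda\Lambda g^{m-j},\qquad z\equiv y(v)\pmod{g^j}.
$$
By (\ref{concat}), the set $R_2(v)$ contains the cell of every word $v'w$ of length $m$ with $v'$ close to $v$. If $v$ is heavy, there are more than $Kg^{2(m-j)}$ such words.

Go through the heavy words of length at most $m$ in order of increasing length, and select $v$ if $R_2(v)$ is disjoint from $R_2(v^*)$ for all previously selected $v^*$. For every heavy $v$, the set $R_2(v)$ then meets $R_2(v^*)$ for some selected $v^*$ with $|v^*|\le|v|$, and so $R_2(v)\subset R_6(v^*)$. The number of cells in question is therefore at most
$$
\sum_{v^*\text{ selected}}|R_6(v^*)|\lesssim\sum_{v^*\text{ selected}}g^{2(m-|v^*|)}\le\frac{g^{2m}}{K},
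$$
where the last step uses the disjointness of the sets $R_2(v^*)$.
\end{proof}

Next we show that the hypothesis of Proposition \ref{comb} holds for most $\nu$.

\begin{prop}\label{four}
Let $K$ be sufficiently large in terms of $g$ and let $k=\lceil K^8\log^2K\rceil$. For every $h\in\Z$, the set
$$
J=\{\nu\in I:~Q_t(\nu,h)<2K\text{ for all }0\le t\le k\}
$$
has Lebesgue measure $|J|\lesssim d/K$, where $d=\gcd(h,g^k)$.
\end{prop}

\begin{proof}
Write $e(\tau)=e^{2\pi i\tau}$ and $\widehat f(\xi)=\int f(\tau)e(\xi\tau)\,d\tau$. For $0\le t\le k$ define
$$
V_t(\xi,\omega)=g^{-2t}\sum_{z\bmod g^t}\Bigg|\sum_{\substack{w=(a,b)\in[g^t]^2\\ y(w)\equiv z}}e(\xi a-\omega b)\Bigg|^2.
$$
This function is non-negative, $1$-periodic in each variable and independent of $\nu$. Among the words with a given value of $y(w)$ modulo $g^t$, each $b$ occurs exactly once and each $a$ occurs at most $d$ times. Expanding the square, we obtain
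\begin{equation}\label{marg}
\int_0^1V_t(\xi,\omega)\,d\omega=1,\qquad\int_0^1V_t(\xi,\omega)\,d\xi\le d
\end{equation}
for every $\xi$ and every $\omega$, respectively.

Now fix $\nu\in J$ and consider the even function
$$
W_t(\xi)=V_t(\xi,\nu\xi)=g^{-2t}\sum_{\substack{|w|=|w'|=t\\ y(w)\equiv y(w')\bmod g^t}}e\big(\xi(x(w)-x(w'))\big).
$$
Suppose that $f$ is supported on $[-g,g]$ and $0\le f\le 2$. Then $\int|\widehat f(\xi)|^2e(\xi\tau)\,d\xi$, which is the autocorrelation of $f$, is $O(1)$ and vanishes for $|\tau|>2g$. So (\ref{shift}) gives
\begin{equation}\label{upper}
\int_\R|\widehat f(\xi)|^2W_t(\xi)\,d\xi\lesssim Q_t\lesssim K.
\end{equation}
Taking for $f$ the uniform density on $[0,1/2]$, we get $\int_{-1}^1W_t\lesssim K$. On the other hand, for any $L>0$ the function $\max(1-|\xi|/L,0)$ has a non-negative Fourier transform, equal to $L$ at the origin. Integrating $W_t$ against it and keeping only the terms with $w=w'$, we get $\int_{-L}^LW_t\ge L$. So if $L=C_1K$ for a large enough $C_1=C_1(g)$, then
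\begin{equation}\label{lower}
\int_1^LW_t(\xi)\,d\xi\ge L/4\qquad\text{for all }0\le t\le k.
\end{equation}

We now compare different values of $t$. Let $U,U'$ be independent and uniform on $[0,1]$, and from now on let $f$ be the density of $D=U-\nu U'$. Then (\ref{upper}) applies to $f$, and
$$
|\widehat f(\xi)|=\frac{|\sin(\pi\xi)\sin(\pi\nu\xi)|}{\pi^2\nu\xi^2}.
$$
Let $w_t=(\lfloor g^tU\rfloor,\lfloor g^tU'\rfloor)$. This is a uniformly random word of length $t$, and $g^tD-x(w_t)$ is independent of $w_t$ and has density $f$. Therefore
$$
\Omega_t(\xi):=g^t\sum_{z\bmod g^t}\Big|\E\big[e(\xi D)\mathbf 1_{y(w_t)\equiv z}\big]\Big|^2=g^{-t}|\widehat f(g^{-t}\xi)|^2\,W_t(g^{-t}\xi).
$$
By (\ref{concat}) we have $y(w_k)\equiv y(w_t)\pmod{g^t}$. Each expectation in the sum defining $\Omega_t$ thus splits into $g^{k-t}$ of those defining $\Omega_k$, and the Cauchy--Schwarz inequality gives $\Omega_t(\xi)\le\Omega_k(\xi)$.

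Let $j$ be the least integer with $g^j>L$ and let $T$ be the set of multiples of $j$ in $[0,k]$. Then $|T|\gtrsim K^8\log K$, and the intervals $[g^t,g^tL]$ with $t\in T$ are disjoint. Using (\ref{upper}) with $t=k$, we conclude that
\begin{equation}\label{scales}
\sum_{t\in T}\int_1^L|\widehat f|^2W_t=\sum_{t\in T}\int_{g^t}^{g^tL}\Omega_t\le\int_\R\Omega_k=\int_\R|\widehat f|^2W_k\lesssim K.
\end{equation}

In view of (\ref{lower}), this forces the functions $W_t$ to concentrate near the zeros of $\widehat f$. Precisely, let $Z_\nu$ be the set of $\xi\in[1,L]$ such that $\xi$ or $\nu\xi$ is within $1/K$ of an integer. On $[1,L]\setminus Z_\nu$ we have $|\widehat f|^2\gtrsim K^{-8}$. By (\ref{scales}), the integrals of $W_t$ over this set add up to $O(K^9)$, which is less than $|T|L/8$ for large $K$. Hence
\begin{equation}\label{conc}
\sum_{t\in T}\int_{Z_\nu}V_t(\xi,\nu\xi)\,d\xi\ge|T|L/8\qquad\text{for all }\nu\in J.
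\end{equation}

Finally, we integrate over $\nu$. The substitution $\omega=\nu\xi$ gives
$$
\int_I\int_{Z_\nu}V_t(\xi,\nu\xi)\,d\xi\,d\nu=\iint V_t(\xi,\omega)\,\frac{d\xi\,d\omega}{\xi},
$$
where $1\le\xi\le L$, $\xi/g\le\omega\le g\xi$, and at least one of $\xi,\omega$ is within $1/K$ of an integer. In this region $\xi$ and $\omega$ are comparable and $\gtrsim1$. So by (\ref{marg}) and periodicity, the integral over $\omega$ for fixed $\xi$ is $O(1)$, and the integral over $\xi$ for fixed $\omega$ is $O(d)$. The points of $[0,gL]$ within $1/K$ of an integer have measure $O(L/K)=O(1)$, so the double integral is $O(d)$. Comparing with (\ref{conc}), we get $|J|L\lesssim d$.
\end{proof}

Apply both propositions with $K=m^{2/19}$. For large $m$ we have $k\le m$ and $\lfloor m/k\rfloor/K\gtrsim m^{1/19}/\log^2m$, so the exponential term in Proposition \ref{comb} is negligible. Using that proposition for $\nu\notin J$ and the bound $s_m\le1$ for $\nu\in J$, we obtain
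\begin{equation}\label{fav}
\int_Is_m(\nu,h)\,d\nu\lesssim\min\big(1,~\gcd(h,M)\,m^{-2/19}\big).
\end{equation}
The common factors cost little. Every prime divisor of $M$ divides $g$, so for any $\eta>0$,
\begin{equation}\label{div}
\sum_{d\mid M}\min(1/d,\eta)\le\eta^{0.99}\sum_{d\mid M}d^{-0.01}\lesssim\eta^{0.99}.
\end{equation}

Let $\Theta$ be the set of pairs $\theta=(\nu_0,h)$ with $M\nu_0\in\Z$, $1/g\le\nu_0<g$ and $h\in[M]$. Moving $\nu$ by at most $1/M$ changes $x(w)$ by at most $1$ for every word $w$ of length $m$. Thus $s_m(\nu_0,h)\le3s_m(\nu,h)$ for $\nu\in[\nu_0,\nu_0+1/M]$. At most $M/d$ values of $h$ have $\gcd(h,M)=d$, so (\ref{fav}) and (\ref{div}) give
\begin{equation}\label{sigma}
\sigma:=\frac1{M^2}\sum_{\theta\in\Theta}s_m(\theta)\lesssim\sum_{d\mid M}\min\big(1/d,~m^{-2/19}\big)\lesssim m^{-0.99\cdot2/19}.
\end{equation}

We can now count the elements of $F$. For $\theta\in\Theta$ and $d\mid M$, let $N_d(\theta)$ be the number of pairs $(a,b)\in[M]^2$ which satisfy (\ref{coarse}) and have $\gcd(\rho(b),M)=d$. For such a pair, $d$ divides both $\rho(a)$ and $\rho(b)$. Since $\rho$ is a bijection modulo $M$, at most $(M/d)^2$ pairs have this property. Each of them satisfies (\ref{coarse}) for $O(1)$ values of $\nu_0$ and at most $d$ values of $h$. Hence
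\begin{equation}\label{first}
\sum_{\theta\in\Theta}N_d(\theta)\lesssim M^2/d.
\end{equation}

An element of $F$ is determined by $\theta$ and $(u_1,c_1)\in[M]^2$. Given $\theta$, a pair $(a,b)$ counted by $N_d(\theta)$, and the cell of the word $(a',b')$, equation (\ref{real}) leaves $O(1)$ values of $u_1$ and (\ref{adic}) leaves at most $d$ values of $c_1$. There are $M^2s_m(\theta)$ possible cells, so
$$
|F|\lesssim M^2\sum_{d\mid M}\sum_{\theta\in\Theta}\min\big(1,~dN_d(\theta)s_m(\theta)\big).
$$
The minimum is at most $N_d(\theta)$, because $N_d(\theta)$ is a non-negative integer, and it is also at most $(dN_d(\theta)s_m(\theta))^{1/2}$. By (\ref{first}) and the Cauchy--Schwarz inequality, the sum over $\theta$ is therefore $\lesssim M^2\min(1/d,\sigma^{1/2})$. Now (\ref{div}) and (\ref{sigma}) yield
$$
|F|\lesssim M^4\sigma^{0.99/2}\lesssim M^4m^{-0.99^2/19}.
$$
Since $0.99^2/19>0.051$, this proves (\ref{goal}), and with it Theorems \ref{main} and \ref{more}.

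\end{document}
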